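\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{{\rm proj}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\var}{{\rm var}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newdefinition{rem}{Remark}

\begin{document}
\sloppy

\begin{frontmatter}

\title{A short proof of the existence theorem and the continuation principle for BV-continuous state-dependent sweeping processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a perturbed sweeping process whose convex constraint is BV-continuous in time and contractive in the state. Kamenskii, Makarenkov and Niwanthi Wadippuli proved that its initial value problem is solvable and that its periodic solutions obey a continuation principle. We give a short self-contained proof of both results, based on an explicit catching-up algorithm with a time grid adapted to the data. One scalar recursion provides all the estimates, and one test function identifies the limit. The proof does not need the perturbation to be Lipschitz, and it also covers constraints that change their shape.
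\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Models of elastoplastic bodies and of nonsmooth electrical circuits often confine the solution of a differential equation to a moving convex set (see Moreau \cite{moreau}, Adly et al \cite{aht}). When the position of this set depends on the solution itself, one arrives at the state-dependent sweeping process
\begin{equation}\label{sw}
 -dx\in N_{A+a(t)+c(x)}(x)+f(t,x)\,dt,\qquad x\in E.
\end{equation}
Here $E$ is a finite-dimensional Euclidean space, $A\subset E$ is convex and compact, $a$ is continuous and of bounded variation (BV-continuous), and $c$ is a contraction. The normal cone to a closed convex set $D$ is
$$
 N_D(x)=\{w\in E:\ \langle w,z-x\rangle\le0\ \mbox{ for all }z\in D\}\quad\mbox{for }x\in D,
$$
and $N_D(x)=\emptyset$ for $x\notin D$. The state-independent theory goes back to Moreau \cite{moreau} and, for the perturbed periodic problem, to Castaing and Monteiro Marques \cite{cmm}. Kunze and Monteiro Marques \cite{kmm} treated state-dependent constraints that are Lipschitz in time.

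\vskip0.2cm

\noindent Kamenskii, Makarenkov and Niwanthi Wadippuli \cite{kmw} proved that the initial value problem for (\ref{sw}) is solvable (Theorem~\ref{thm1} below). They also established a continuation principle (Theorem~\ref{thm3} below) for periodic solutions of the family
\begin{equation}\label{swl}
 -dx\in N_{A+a(t,\lambda)+c(x,\lambda)}(x)+f(t,x,\lambda)\,dt,\qquad \lambda\in[0,1].
\end{equation}
Their proof removes $f$ by a change of variables from \cite{cmm} and runs an implicit scheme, each step of which is a fixed point problem. It then returns to the original variable through a second fixed point argument in a weighted function space, and identifies the limit by a characterization of solutions in terms of Stieltjes integrals.

\vskip0.2cm

\noindent Three other routes to state-dependent initial value problems are known, all developed for nonconvex sets in Hilbert spaces. Jourani-Vilches \cite{jv} reach BV-continuous constraints in two stages, by Moreau-Yosida regularization followed by a reparametrization of time. Godoy et al \cite{gtv} obtain absolutely continuous solutions by applying Schauder's theorem on top of the well-posedness theory for state-independent processes. Haddad \cite{haddad} obtains such solutions from a semi-implicit scheme, in which the constraint is evaluated at the previous iterate (see also Nacry \cite{nacry}).

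\vskip0.2cm

\noindent The present paper proves both theorems of \cite{kmw} in a single stage. We use no change of variables, no auxiliary differential equation and no earlier result about sweeping processes. Writing $C(t,x)=A+a(t)+c(x)$, we iterate
$$
 x_{i+1}=\proj(x_i,C(t_i,x_i))-\int_{t_i}^{t_{i+1}}f(\tau,x_i)\,d\tau .
$$
The cells $[t_i,t_{i+1}]$ all have the same mass $h$ for a measure $\nu$ that dominates $da$ and $f\,dt$. The triangle inequality shows that $\rho_i=\dist(x_i,C(t_i,x_i))$ satisfies
$$
 \rho_{i+1}\le L\rho_i+2h,
$$
where $L<1$ is the Lipschitz constant of $c$. Now $\rho_i$ is both the violation of the constraint and the size of its reaction. So the violation tends to zero, while the reaction has a bounded density with respect to $\nu$. A weak limit of these densities is the normal vector that the definition of solution asks for. Moreover, the last iterate is visibly continuous in the first one, as the degree argument requires.

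\vskip0.2cm

\noindent The ingredients have precedents, and our contribution is the short proof obtained by combining them. Freezing the state in the constraint is the idea of \cite{haddad}. Grids adapted to a measure appear in Edmond-Thibault \cite{et} and in \cite{aht}, and are a discrete form of reparametrization by arc length (see Recupero \cite{rec}). Our iteration is an Euler scheme for the Moreau-Yosida regularization whose parameter equals the step, and the recursion for $\rho_i$ is a discrete form of the distance estimate of that method, cf.\ \cite{jv}. The choice of the test function is the resolvent device of Minty \cite{minty}. A stability result in the spirit of our Lemma~\ref{lemlimit}, for state-independent sets, is given by Garrido-Vilches \cite{gv}. The degree argument for discrete Poincar\'e maps follows \cite{kmw}.

\vskip0.2cm

\noindent Section~\ref{secdef} recalls what is meant by a solution. Sections~\ref{secex}--\ref{seccont} state Theorems~\ref{thm1}--\ref{thm4}, which are numbered as in \cite{kmw}. All proofs are in Section~\ref{secproofs}. The existence theorem is proved in Sections~\ref{secprep}--\ref{secproof1}, and the remaining subsections deal with periodic solutions. We do not revisit the application to boundary equilibria given in \cite{kmw}.

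\section{Definition of solution}\label{secdef}

\noindent For a BV-continuous $x:[0,T]\to E$, the Stieltjes measure $dx$ and its variation $|dx|$ are determined by $dx([s,t])=x(t)-x(s)$ and $|dx|([s,t])=\var(x,[s,t])$. We use the same notion of solution as \cite{cmm,kmw}.

\begin{df}\label{dfsol} A solution of (\ref{sw}) is a BV-continuous $x:[0,T]\to E$ with the following property. For some finite positive Borel measure $\mu$, the measures $dx$ and $dt$ are absolutely continuous with respect to $\mu$, and
$$
 -\frac{dx}{d\mu}(t)-f(t,x(t))\frac{dt}{d\mu}(t)\in N_{A+a(t)+c(x(t))}(x(t))\quad\mbox{for $\mu$-a.e. }t\in[0,T].
$$
\end{df}

\noindent As usual, $f$ is called {\it Carath\'eodory} if it is measurable in $t$, continuous in $x$, and dominated by an integrable function of $t$ on each bounded set of $x$. We write $d_H$ for the Hausdorff distance. Recall that the nearest point of a nonempty closed convex set $D$ is characterized by
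\begin{equation}\label{proj}
 p=\proj(x,D)\iff x-p\in N_D(p).
\end{equation}

\section{Existence of solutions}\label{secex}

\noindent Following \cite{kmw}, an arbitrary $q\in E$ is turned into an admissible initial condition $V(q)$ by solving the equation
$$
 v=\proj(q,A+a(0)+c(v))
$$
for $v$. We check in Section~\ref{secprep} that there is exactly one solution.

\begin{thm}\label{thm1} Let $A\subset E$ be nonempty, convex and compact, let $a:[0,T]\to E$ be BV-continuous, let $c:E\to E$ be Lipschitz with a constant $L<1$, and let $f$ be Carath\'eodory. Then for every $q\in E$ there is a solution of (\ref{sw}) on $[0,T]$ with $x(0)=V(q)$. If $q\in A+a(0)+c(q)$, this solution starts at $q$.
\end{thm}

\noindent In \cite{kmw} the function $f$ is in addition globally Lipschitz in $x$.

\section{Global existence of periodic solutions}\label{secglob}

\noindent When $a$ and $f$ are $T$-periodic in $t$, we identify $T$-periodic solutions with solutions on $[0,T]$ that satisfy $x(0)=x(T)$.

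\begin{thm}\label{thm2} In the setting of Theorem~\ref{thm1}, suppose that $a(0)=a(T)$, and let $\xi$ be the fixed point of $c$. Then (\ref{sw}) has a solution with
$$
 x(0)=x(T),\qquad \|x(0)-\xi\|\le\frac1{1-L}\max_{b\in A+a(0)}\|b\|.
$$
\end{thm}

\begin{rem} In \cite[Theorem~2]{kmw} the equality $x(0)=x(T)$ is asserted before any periodicity of $a$ is assumed. Some such assumption is needed. If $A=[0,1]$ and $a(t)=2t/T$, then $x-c(x)$ lies in $[0,1]$ at $t=0$ and in $[2,3]$ at $t=T$.
\end{rem}

\section{Continuation of periodic solutions}\label{seccont}

\noindent Let $V^\lambda$ be the map $V$ of sweeping process (\ref{swl}), and let $d$ denote the Brouwer degree (see Krasnoselskii-Zabreiko \cite{kz}). We consider three conditions.

\begin{itemize}
\item[I)] The set $A$ is nonempty, convex and compact. There are a BV-continuous $\bar a:[0,T]\to\mathbb R$ and a constant $L<1$ such that
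$$
 \var(a(\cdot,\lambda),[s,t])\le\var(\bar a,[s,t]),\qquad \|c(x,\lambda)-c(y,\lambda)\|\le L\|x-y\|
$$
for all values of the arguments. The functions $a$ and $c$ are continuous in $\lambda$, and $f$ is Carath\'eodory with $(x,\lambda)$ in the role of $x$.

\item[II)] The set $Q\subset E$ is open and bounded. For $\lambda=0$, only one solution of (\ref{swl}) starts at each point of $V^0(\overline Q)$, no $T$-periodic solution starts in $V^0(\partial Q)$, and the Poincar\'e map $P^0:x(0)\mapsto x(T)$ satisfies
$$
 d(I-P^0\circ V^0,Q)\ne0.
$$

\item[III)] The number $\lambda_1\in(0,1]$ is such that, for each $\lambda\in[0,\lambda_1]$, no $T$-periodic solution of (\ref{swl}) starts in $V^\lambda(\partial Q)$.
\end{itemize}

\begin{thm}\label{thm3} Let $a$ and $f$ be $T$-periodic in $t$, and let I), II) and III) hold. Then for each $\lambda\in[0,\lambda_1]$ there is a $T$-periodic solution of (\ref{swl}) with $x(0)\in V^\lambda(Q)$.
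\end{thm}

\begin{thm}\label{thm4} Let $a$ and $f$ be $T$-periodic in $t$. Then I) and II) imply III) for some $\lambda_1>0$, so that the conclusion of Theorem~\ref{thm3} holds for all small $\lambda$.
\end{thm}

\begin{rem} Condition I) is weaker than its counterpart in \cite{kmw}. There $f$ is Carath\'eodory for each $\lambda$, uniformly Lipschitz in $x$, and continuous in $\lambda$ uniformly in $(t,x)$. Such an $f$ is continuous in $(x,\lambda)$. By compactness of $[0,1]$, every $f(\cdot,\cdot,\lambda)$ is uniformly within $1$ of one of finitely many functions $f(\cdot,\cdot,\lambda_j)$, so the integrable majorants can be chosen independent of $\lambda$.
\end{rem}

\section{The explicit catching-up algorithm and proofs of the theorems}\label{secproofs}

\noindent Condition I) is assumed throughout this section. It includes the setting of Theorems~\ref{thm1} and \ref{thm2}: take data independent of $\lambda$ and $\bar a(t)=\var(a,[0,t])$.

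\subsection{The initial condition and the reference measure}\label{secprep}

\noindent Put $C(t,x,\lambda)=A+a(t,\lambda)+c(x,\lambda)$. This set is $d_H$-continuous in $(t,x,\lambda)$, and
\begin{equation}\label{H}
 d_H\big(C(s,x,\lambda),C(t,y,\lambda)\big)\le\var(\bar a,[s,t])+L\|x-y\|,\qquad s\le t.
\end{equation}
Since $\proj(q,A+b)=b+\proj(q-b,A)$, the point $\proj(q,C(t,x,\lambda))$ depends continuously on $(q,t,x,\lambda)$.

\vskip0.2cm

\noindent The map $V^\lambda$ is obtained as in \cite{kmw}. If $p_j=\proj(q,A+b_j)$ for $j=1,2$, then $q-p_j\in N_A(p_j-b_j)$. Monotonicity of $N_A$ gives $\|p_1-p_2\|^2\le\langle p_1-p_2,b_1-b_2\rangle$, so $\|p_1-p_2\|\le\|b_1-b_2\|$. Hence $v\mapsto\proj(q,C(0,v,\lambda))$ is an $L$-contraction. Its unique fixed point $V^\lambda(q)$ is therefore continuous in $(q,\lambda)$, and
\begin{equation}\label{V}
 V^\lambda(q)\in C(0,V^\lambda(q),\lambda),\qquad V^\lambda(q)=q\ \mbox{ if }\ q\in C(0,q,\lambda).
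\end{equation}

\noindent Let $r$ bound the norms of the points of all the sets $C(t,0,\lambda)$. By (\ref{H}), the points of $C(t,x,\lambda)$ have norm at most $r+L\|x\|$. Let $B$ be the closed ball of radius $R=(r+1)/(1-L)$ centered at $0$. Then
\begin{equation}\label{B}
\begin{array}{l}
 x\in C(t,x,\lambda)\ \Longrightarrow\ x\in B,\\[2pt]
 x\in B,\ p\in C(t,x,\lambda)\ \Longrightarrow\ \|p\|\le R-1.
\end{array}
\end{equation}
Choose an integrable $m\ge1$ with $\|f(t,x,\lambda)\|\le m(t)$ for $x\in B$, $\lambda\in[0,1]$, and set
$$
 d\nu=m\,dt+|d\bar a|,\qquad M=\frac2{1-L}.
$$
The function $t\mapsto\nu([0,t])$ is continuous and strictly increasing, and $dt$ is absolutely continuous with respect to $\nu$.

\begin{df}\label{dfeps} Let $\eps\ge0$. A Borel function $x:[0,T]\to B$ is an $\eps$-solution of (\ref{swl}) if there is a Borel function $w:[0,T]\to E$ with $\|w\|\le M$ such that, for all $t\in[0,T]$,
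\begin{align}
 &\Big\|x(t)-x(0)+\int_0^tw\,d\nu+\int_0^tf(\tau,x(\tau),\lambda)\,d\tau\Big\|\le\eps,\label{e1}\\
 &\dist\big(x(t),C(t,x(t),\lambda)\big)\le\eps,\label{e2}\\
 &\langle w(t),z-x(t)\rangle\le\eps\quad\mbox{for all }z\in C(t,x(t),\lambda).\label{e3}
\end{align}
\end{df}

\subsection{The algorithm}

\noindent For an integer $n\ge\nu([0,T])$, take the points $0=t_0<t_1<\dots<t_n=T$ with
$$
 \nu([t_i,t_{i+1}])=h:=\nu([0,T])/n\le1.
$$
Given $q\in E$ and $\lambda\in[0,1]$, put $x_0=V^\lambda(q)$ and $x_{i+1}=p_i-F_i$, where
\begin{equation}\label{scheme}
 p_i=\proj(x_i,C(t_i,x_i,\lambda)),\qquad F_i=\int_{t_i}^{t_{i+1}}f(\tau,x_i,\lambda)\,d\tau.
\end{equation}
Let $X_n(\cdot,q,\lambda)$ be the step function that equals $x_i$ on $[t_i,t_{i+1})$ and $x_n$ at $T$.

\begin{lem}\label{lemscheme} The function $X_n(\cdot,q,\lambda)$ is an $\eps$-solution of (\ref{swl}) with $\eps=(M+1)h$.
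\end{lem}

\noindent{\bf Proof.} By (\ref{V}) and (\ref{B}), $x_0\in B$. If $x_i\in B$, then the choice of $\nu$ gives
$$
 \|F_i\|+\var(\bar a,[t_i,t_{i+1}])\le h\le1,
$$
and so $x_{i+1}\in B$ by (\ref{B}). Thus all the iterates lie in $B$.

Let $\rho_i=\dist(x_i,C(t_i,x_i,\lambda))$, so that $\|x_{i+1}-x_i\|\le\rho_i+\|F_i\|$. The point $x_{i+1}$ is within $\|F_i\|$ of $p_i\in C(t_i,x_i,\lambda)$. Hence, by (\ref{H}),
$$
 \rho_{i+1}\le\|F_i\|+\var(\bar a,[t_i,t_{i+1}])+L(\rho_i+\|F_i\|)\le L\rho_i+2h.
$$
Since $\rho_0=0$ and $LM+2=M$, we get $\rho_i\le Mh$ for all $i$.

Put $w=(x_i-p_i)/h$ on $[t_i,t_{i+1})$ and $w(T)=0$. Then $\|w\|\le M$. At a node $t=t_i$, the left-hand side of (\ref{e1}) vanishes by construction, that of (\ref{e2}) is $\rho_i\le Mh$, and that of (\ref{e3}) is nonpositive, because
$$
 \langle x_i-p_i,z-x_i\rangle\le\langle x_i-p_i,z-p_i\rangle\le0\quad\mbox{for }z\in C(t_i,x_i,\lambda).
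$$
As $t$ runs through $[t_i,t_{i+1})$, the functions $X_n$ and $w$ stay constant, the sum of the integrals in (\ref{e1}) changes by at most $(M+1)h$, and the set $C(t,x_i,\lambda)$ moves by at most $h$. So (\ref{e1})--(\ref{e3}) hold for all $t$ with $\eps=(M+1)h$.\qed

\subsection{Convergence to a solution}

\begin{lem}\label{lemlimit} Let $x^k$ be an $\eps_k$-solution of (\ref{swl}) with parameter $\lambda_k$, where $\eps_k\to0$ and $\lambda_k\to\lambda$. Then a subsequence of $\{x^k\}$ converges uniformly on $[0,T]$ to a solution of (\ref{swl}) with parameter $\lambda$.
\end{lem}

\noindent{\bf Proof.} {\bf Step 1.} {\it The limit.} Let $w^k$ correspond to $x^k$ in Definition~\ref{dfeps}. By (\ref{e1}), $x^k$ is within $\eps_k$ of a function that starts in $B$ and whose increment over any $[s,t]$ is at most $(M+1)\nu([s,t])$ in norm. By the Arzel\`a-Ascoli theorem, and since $\|w^k\|\le M$, we can pass to a subsequence along which $x^k\to x$ uniformly and $w^k\to w$ weakly in $L^2(\nu;E)$. Letting $k\to\infty$ in (\ref{e1}) and (\ref{e2}), with dominated convergence for the term containing $f$, we obtain
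$$
 x(t)=x(0)-\int_0^tw\,d\nu-\int_0^tf(\tau,x(\tau),\lambda)\,d\tau,\qquad x(t)\in C(t,x(t),\lambda)
$$
for all $t$. Thus $x$ is BV-continuous and $-\frac{dx}{d\nu}-f\frac{dt}{d\nu}=w$. To verify Definition~\ref{dfsol} with $\mu=\nu$, it remains to show that $w(t)\in N_{C(t,x(t),\lambda)}(x(t))$ for $\nu$-a.e. $t$.

\vskip0.2cm

\noindent{\bf Step 2.} {\it The inclusion.} By (\ref{proj}), we must show that the bounded Borel function
$$
 z(t)=\proj\big(x(t)+w(t),C(t,x(t),\lambda)\big)
$$
equals $x(t)$ for $\nu$-a.e. $t$. Since $x(t)\in C(t,x(t),\lambda)$, (\ref{proj}) gives $\langle x+w-z,x-z\rangle\le0$, that is, $\|z-x\|^2\le\langle w,z-x\rangle$.

The map $C$ is uniformly continuous on $[0,T]\times B\times[0,1]$. So there are $\delta_k\to0$ such that $z(t)$ is within $\delta_k$ of $C(t,x^k(t),\lambda_k)$ for all $t$. Then (\ref{e3}) gives $\langle w^k,z-x^k\rangle\le\eps_k+M\delta_k$. Therefore
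$$
 \int_0^T\|z-x\|^2d\nu\le\int_0^T\langle w,z-x\rangle\,d\nu=\lim_{k\to\infty}\int_0^T\langle w^k,z-x^k\rangle\,d\nu\le0,
$$
as required.\qed

\subsection{Proof of Theorem~\ref{thm1} (the initial value problem)}\label{secproof1}

\noindent By Lemmas~\ref{lemscheme} and \ref{lemlimit}, a subsequence of $\{X_n(\cdot,q,0)\}$ converges uniformly to a solution. This solution starts at $V(q)$, and the last assertion of the theorem follows from (\ref{V}).\qed

\subsection{The Poincar\'e map of the algorithm and proofs of Theorems~\ref{thm2} and \ref{thm3}}

\noindent Define $P_n:E\times[0,1]\to B$ by $P_n(q,\lambda)=X_n(T,q,\lambda)$. This map is continuous, because $V^\lambda(q)$ is continuous in $(q,\lambda)$ and both expressions in (\ref{scheme}) are continuous in $(x_i,\lambda)$.

\begin{cor}\label{cor} Let $n_k\to\infty$ and $(q_k,\lambda_k)\to(q,\lambda)$. Then (\ref{swl}) has a solution $x$ with parameter $\lambda$ such that $x(0)=V^\lambda(q)$ and $P_{n_k}(q_k,\lambda_k)\to x(T)$ along a subsequence. If, in addition, $P_{n_k}(q_k,\lambda_k)=q_k$ for all $k$ and $a(0,\lambda)=a(T,\lambda)$, then $x(0)=x(T)=q$.
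\end{cor}

\noindent{\bf Proof.} The first claim follows from Lemmas~\ref{lemscheme} and \ref{lemlimit}. Under the additional assumptions, $q=x(T)\in C(T,q,\lambda)=C(0,q,\lambda)$, so $V^\lambda(q)=q$ by (\ref{V}).\qed

\vskip0.2cm

\noindent{\bf Proof of Theorem~\ref{thm2}.} By Brouwer's theorem, each $P_n(\cdot,0)$ has a fixed point in $B$. Corollary~\ref{cor}, applied to a convergent subsequence of these points, gives a solution with $x(0)=x(T)$. We have $x(0)=b+c(x(0))$ for some $b\in A+a(0)$, whence $\|x(0)-\xi\|\le\|b\|+L\|x(0)-\xi\|$.\qed

\vskip0.2cm

\noindent{\bf Proof of Theorem~\ref{thm3}.} {\bf Step 1.} {\it For large $n$, $P_n(q,\lambda)\ne q$ on $\partial Q\times[0,\lambda_1]$.} Otherwise, by compactness, Corollary~\ref{cor} gives some $\lambda\in[0,\lambda_1]$ and a $T$-periodic solution starting in $V^\lambda(\partial Q)$, against III).

\vskip0.2cm

\noindent{\bf Step 2.} {\it The maps $P_n(\cdot,0)$ converge to $\bar P=P^0\circ V^0$ uniformly on $\overline Q$.} Corollary~\ref{cor} and the uniqueness assumed in II) show that
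\begin{equation}\label{cc}
 P_{n_k}(q_k,0)\to\bar P(q)\quad\mbox{whenever }n_k\to\infty\mbox{ and }q_k\to q\in\overline Q,
\end{equation}
since every subsequence has a further subsequence with this limit. In particular, $P_n(\cdot,0)\to\bar P$ pointwise. If the sequence were not uniformly Cauchy, then $\|P_{n_k}(q_k,0)-P_{l_k}(q_k,0)\|$ would stay away from zero for some $n_k,l_k\to\infty$ and some convergent sequence $q_k\in\overline Q$. This contradicts (\ref{cc}).

\vskip0.2cm

\noindent{\bf Step 3.} {\it The degree.} By Step 2, $\bar P$ is continuous. It has no fixed point $q\in\partial Q$: by (\ref{V}), such a point would satisfy $V^0(q)=q$ and would start a $T$-periodic solution, which II) excludes. The degree is invariant under homotopies and under small uniform perturbations. Hence, for large $n$ and every $\lambda\in[0,\lambda_1]$,
$$
 d(I-P_n(\cdot,\lambda),Q)=d(I-P_n(\cdot,0),Q)=d(I-\bar P,Q)\ne0.
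$$
So $P_n(\cdot,\lambda)$ has a fixed point in $Q$. Corollary~\ref{cor} now gives a $T$-periodic solution with $x(0)=V^\lambda(q)$ for some $q\in\overline Q$, and $q\notin\partial Q$ by III).\qed

\subsection{Proof of Theorem~\ref{thm4} (small values of the parameter)}

\noindent Condition III) concerns all solutions, including any that the algorithm does not produce. We therefore repeat the estimate of Lemma~\ref{lemscheme} in continuous time.

\begin{lem}\label{lemexact} Every solution of (\ref{swl}) is a $0$-solution.
\end{lem}

\noindent{\bf Proof.} Let $x$ and $\mu$ be as in Definition~\ref{dfsol}. The inclusion $x(t)\in C(t,x(t),\lambda)$ holds $\mu$-a.e., hence Lebesgue-a.e., hence everywhere by continuity. So $x(t)\in B$ by (\ref{B}).

Remove the atoms of $\mu$ (the measures $dx$ and $dt$ have none) and add $\nu$ to it. This multiplies $dx/d\mu$ and $dt/d\mu$ by the same nonnegative function, so the inclusion of Definition~\ref{dfsol} persists. Now $t\mapsto\mu([0,t])$ is continuous and strictly increasing. Put
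$$
 v=\frac{dx}{d\mu},\qquad g=f(\cdot,x(\cdot),\lambda)\frac{dt}{d\mu},\qquad\alpha=\frac{|d\bar a|}{d\mu},\qquad u=-v-g,
$$
and note that $\alpha+\|g\|\le d\nu/d\mu$. For $\mu$-a.e. $t$, the vector $u(t)$ is normal to $C(t,x(t),\lambda)$ at $x(t)$. As $x(s)\in C(s,x(s),\lambda)$, estimate (\ref{H}) gives, for $s<t$,
$$
 \langle u(t),x(s)-x(t)\rangle\le\|u(t)\|\big(\var(\bar a,[s,t])+L\|x(t)-x(s)\|\big).
$$
Divide by $\mu([s,t])$ and let $s\uparrow t$. Lebesgue's differentiation theorem, applied in the variable $\mu([0,t])$, yields $-\langle u,v\rangle\le\|u\|(\alpha+L\|v\|)$ $\mu$-a.e. Substituting $-v=u+g$, we get
$$
 (1-L)\|u\|\le\alpha+(1+L)\|g\|\le2\,\frac{d\nu}{d\mu}.
$$
Hence $u\,d\mu=w\,d\nu$, where $\|w\|\le M$ and $w(t)$ is a nonnegative multiple of $u(t)$. After setting $w=0$ on a null set, (\ref{e1})--(\ref{e3}) hold with $\eps=0$.\qed

\vskip0.2cm

\noindent{\bf Proof of Theorem~\ref{thm4}.} If III) fails for every $\lambda_1$, there are parameters $\lambda_k\to0$ and corresponding $T$-periodic solutions starting at $V^{\lambda_k}(q_k)$, with $q_k\in\partial Q$. We may assume that $q_k\to q\in\partial Q$. By Lemmas~\ref{lemexact} and \ref{lemlimit}, a subsequence converges to a $T$-periodic solution with $\lambda=0$ that starts at $V^0(q)$. This contradicts II).\qed

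\begin{rem}\label{remgen} {\it Constraints that change their shape.} Let $C(t,x,\lambda)$ be any $d_H$-continuous family of nonempty compact convex sets that satisfies (\ref{H}). Apart from the bound on $\|x(0)-\xi\|$, the form $A+a+c$ was used only for the continuity of the projection and for the construction of a continuous $V^\lambda$ with properties (\ref{V}). Both are available in general.

First, let $q_k\to q$ and $d_H(D_k,D)\to0$. Every limit point of the bounded sequence $\proj(q_k,D_k)$ lies in $D$ at distance $\dist(q,D)$ from $q$, and so equals $\proj(q,D)$.

Second, put $q_0=q$ and $q_{j+1}=\proj(q_j,C(0,q_j,\lambda))$. By (\ref{H}),
$$
 \|q_{j+2}-q_{j+1}\|=\dist(q_{j+1},C(0,q_{j+1},\lambda))\le L\|q_{j+1}-q_j\|.
$$
So $q_j$ converges locally uniformly in $(q,\lambda)$, and the limit is a continuous map that satisfies (\ref{V}).

With this map as $V^\lambda$, and with $C(0,\cdot,\cdot)=C(T,\cdot,\cdot)$ in place of the periodicity of $a$, the proofs of Theorems~\ref{thm1}--\ref{thm4} apply unchanged to $-dx\in N_{C(t,x,\lambda)}(x)+f(t,x,\lambda)dt$. The bound in Theorem~\ref{thm2} becomes $x(0)\in B$.
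\end{rem}

\section{Conclusions}

\noindent The existence theorem of \cite{kmw} follows from two short lemmas: the explicit algorithm produces approximate solutions, and limits of approximate solutions are solutions. Their proofs rely only on the Arzel\`a-Ascoli theorem, weak compactness in $L^2$ and dominated convergence. Together with the Brouwer degree, the same two lemmas give the continuation principle.

\vskip0.2cm

\noindent The argument also settles two points left open in \cite{kmw}. By Lemmas~\ref{lemlimit} and \ref{lemexact}, the set of all solutions of (\ref{swl}) is compact and upper semicontinuous in $\lambda$ with respect to uniform convergence. By Remark~\ref{remgen}, the results on periodic solutions hold for general convex constraints $C(t,x)$ satisfying (\ref{H}), and in particular for $A(t)+c(x)$.

\end{document}
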